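\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{{\sc Claim}}

\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\Dh}{\Diamond_0}
\newcommand{\Dv}{\Diamond_1}
\newcommand{\Bh}{\Box_0}
\newcommand{\Bv}{\Box_1}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Kft}{\mathbf{K4.3}}
\newcommand{\Diff}{\mathbf{Diff}}
\newcommand{\comm}{[\Kft,\Diff]}
\newcommand{\logic}{{\sc FOLTL}${}^{\ne}$}
\newcommand{\hr}{\textit{hr}}
\newcommand{\pv}{{\sf P}}
\newcommand{\st}{{\sf S}}
\newcommand{\cp}{{\sf C}^+}
\newcommand{\cm}{{\sf C}^-}
\newcommand{\Old}{{\sf Old}}
\newcommand{\New}{{\sf New}}
\newcommand{\Same}{{\sf Same}}
\newcommand{\Do}{{\sf Do}}
\newcommand{\Step}{{\sf Step}}
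\newcommand{\T}{{\sf T}}

\begin{document}

\title{A short undecidability proof for bimodal logics\\ with commuting linear and difference relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One-variable first-order linear temporal logic becomes undecidable once it can count to two. Hampson and Kurucz obtained this from a general theorem: every bimodal logic that contains the commutator $\comm$ and has $\tup{\omega+1,>}\times\tup{\omega,\ne}$ among its frames is undecidable. Their proof builds a half-grid inside an arbitrary frame for the commutator, and passes the contents of counters from each column of the grid to the next. Here we give a short proof that builds no grid. All counting takes place in the column of the root, where each point determines an interval of natural numbers for each counter. The value of the counter at time $n$ is the number of intervals that contain $n$. The reduction needs only finite models, so it extends to every logic above $\comm$, and every class of decreasing frames over weak orders, that has product frames of unbounded size in both dimensions. The orders may be dense or reflexive.
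\end{abstract}


\section{Introduction}\label{intro}

\subsection{Counting over linear time and bimodal logics.}

Few fragments of first-order temporal logic are decidable, and those that are tolerate few extensions. The one-variable fragment is decidable over the usual classes of linear orders \cite{gkwz03}. Hampson and Kurucz \cite{HK13,HK15} showed that decidability is lost when the quantifier `for some other $x$' is added, even if `eventually' is the only temporal operator. Their lower bounds for the resulting logic \logic\ have since been applied to temporal description logics with non-rigid designators \cite{AKMW24}.

In modal terms, \logic\ speaks about products of a linear order with a difference frame $\tup{D,\ne}$. The general theorem of Hampson and Kurucz \cite[Thm.~4.1]{HK15}\footnote{We follow the numbering of the arXiv version.} covers every bimodal logic between the commutator $\comm$ and the logic of the frame $\tup{\omega+1,>}\times\tup{\omega,\ne}$. The difficulty is that a frame for the commutator need not be a product: its rows can merge, and its columns can contain unintended points. The proof in \cite{HK15} therefore forces a unique staircase, completes it to a half-grid, shows that the grid points are definable, confines the counters to these points, and checks that counter contents are copied correctly between columns. This takes nine conjuncts, six claims and a lemma. To handle dense or reflexive orders and decreasing domains \cite[Thm.~4.16]{HK15}, the construction is repeated with intervals in place of points. We know of no simpler proof of either theorem in the literature.

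\paragraph{Our contribution}
We prove the first theorem (Theorem~\ref{t:main}) without a grid and without copying any counter. Each point in the column of the root determines, for each variable, the distance of the last occurrence of that variable from the end of its row. The counter values for the entire run are defined directly from these numbers. The frame can therefore have any number of unintended points and occurrences of variables, and no formula is needed to exclude them.

The second theorem then follows by a reduction, with no need to repeat the argument. We obtain it in a stronger form (Theorem~\ref{t:gen}), where the infinite descending chain is replaced by arbitrarily long finite chains. In particular, both theorems have the `ascending chain' analogues asked about in \cite[Section~4]{HK15}. (For logics above $\comm$, the case of an infinite linear order times an infinite difference frame is already stated in \cite[Section~5]{K17}.) The $\Sigma^1_1$-hardness results, the upper bounds and the results on expanding domains in \cite{HK15} are separate theorems, and we do not reprove them.

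\subsection{Earlier techniques.}

From \cite{HK15} we take the use of counter machines, the idea of running them backward from an endpoint, and the horizontal rank. Marking increments and decrements by two separate variables also comes from there, where it is used for products over $\tup{\omega,<}$ and over finite orders.

Our way of generating the next column adapts the formula $\Bv(\Dh p\to\Dh(\Dh p\land\Bh\Bh\neg p))$, which Kurucz \cite{K17} used to refute the finite model property for many commutators. She also observed that a weakening of weak connectedness is enough for rank arguments, and that both this weakening and commutativity survive the `tick trick' of \cite{Spaan93,RZ01,GKWZ05}. Condition \eqref{cotrans} and Claim~\ref{c:tick} below are variants of hers. Treating a whole range of logics at once by recursive inseparability goes back to Trakhtenbrot; see \cite{Ryb25} for its use in first-order modal logic. What we add is the way of counting in Section~\ref{main}.

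\paragraph{Structure}
Section~\ref{defs} fixes notation, lists the standard facts we use, and describes the encoding informally. Section~\ref{main} proves the main theorem. Section~\ref{gen} extends it to arbitrary weak orders and decreasing domains. Section~\ref{open} mentions questions that the method leaves open.


\section{Preliminaries}\label{defs}

\subsection{Propositional bimodal logics}

\emph{Formulas} are built from propositional variables with the Booleans and two diamonds $\Dh$ and $\Dv$. They are evaluated as usual in models based on \emph{2-frames} $\tup{W,R_0,R_1}$. We write $\Box_i$ for $\neg\Diamond_i\neg$ and $\Dh^k$ for $k$ consecutive diamonds, and put
\[
\Diamond_i^+\psi:=\psi\lor\Diamond_i\psi,\qquad
\Box_i^+\psi:=\psi\land\Box_i\psi,\qquad
\Dh^{=k}\psi:=\Dh^k\psi\land\neg\Dh^{k+1}\psi .
\]
A \emph{logic} is a normal bimodal logic, not necessarily Kripke complete. For a logic $L$, a formula $\psi$ is \emph{$L$-satisfiable} if it holds at some point of a model in which $L$ is true everywhere, or equivalently, if $\neg\psi\notin L$. For a class $\CC$ of 2-frames, $\psi$ is \emph{$\CC$-satisfiable} if it holds at some point of a model based on a member of $\CC$.

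\paragraph{The commutator}
We write $R^+$ for the \emph{reflexive} closure of $R$. A \emph{weak order} is a transitive relation $R$ such that $xRu$ and $xRv$ imply that $u=v$, $uRv$ or $vRu$. A \emph{pseudo-equivalence} is a symmetric relation whose reflexive closure is transitive. These are the frames for the unimodal logics $\Kft$ and $\Diff$, respectively. We say that $R_0$ and $R_1$ \emph{commute} if, for all $x$ and $z$,
\[
\exists y\ (xR_0yR_1z)\quad\text{iff}\quad\exists y\ (xR_1yR_0z).
\]
The \emph{commutator} $\comm$ is the least logic containing $\Kft$ for $\Dh$, $\Diff$ for $\Dv$, and the formulas $\Bh\Bv\pv\leftrightarrow\Bv\Bh\pv$ and $\Dh\Bv\pv\to\Bv\Dh\pv$. Its frames are the 2-frames in which $R_0$ is a weak order, $R_1$ is a pseudo-equivalence, and the two commute. It has Sahlqvist axioms, so it is complete for these frames by Sahlqvist's theorem \cite{BRV01}. Hence
\begin{equation}\label{sahl}
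\text{if $L\supseteq\comm$, then each $L$-satisfiable formula is satisfiable in a frame for $\comm$.}
\end{equation}

\paragraph{Products and decreasing 2-frames}
Let $\F=\tup{W,R}$ be a frame, and let $D_t$, for $t\in W$, be non-empty sets such that $tRs$ implies $D_t\supseteq D_s$. They determine a \emph{decreasing 2-frame over} $\F$. Its points are the pairs $\tup{t,y}$ with $y\in D_t$, and
\[
\tup{t,y}R_0\tup{s,z}\ \text{ iff }\ tRs\text{ and }y=z,\qquad\quad
\tup{t,y}R_1\tup{s,z}\ \text{ iff }\ t=s\text{ and }y\ne z.
\]
If all the $D_t$ equal $D$, this is the \emph{product} $\F\times\tup{D,\ne}$.

Reading $\pv$ as $\pv(x)$, $\Dh$ as `eventually' and $\Dv$ as `for some other $x$' turns bimodal formulas into \logic-formulas. The \emph{constant} and \emph{decreasing domain models} over a strict linear order $\F$ are then just the models based on products and on decreasing 2-frames over $\F$, respectively.

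\subsection{Counter machines}\label{cm}

A \emph{counter machine} $M$ has counters $c_i$ $(i<N)$, a finite set $Q$ of states, an initial state $q_0$, and a set $H\subseteq Q$ of accepting states. Each $q\in Q-H$ has a finite, possibly empty, set $I_q$ of \emph{instructions} $\tup{\iota,q'}$. Here $q'$ is the next state, and $\iota$ is one of three operations on some counter $c_i$:
\begin{itemize}\itemsep=0pt
\item $c_i^{++}$ adds $1$ to $c_i$;
\item $c_i^{--}$ subtracts $1$ from $c_i$, and is possible only when $c_i>0$;
\item $c_i^{??}$ changes nothing, and is possible only when $c_i=0$.
\end{itemize}
A \emph{configuration} consists of a state and $N$ natural numbers. A \emph{run of length} $B$, where $0<B\le\omega$, is a sequence of configurations $\tup{q_n,{\bf c}(n)}$, $n<B$, that begins with $\tup{q_0,{\bf 0}}$ and in which each further configuration results from its predecessor by an instruction for the predecessor's state. A run is \emph{successful} if it is infinite or ends in an accepting state. We use two classical facts.

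\medskip\noindent
\underline{\sc CM non-termination:}\ \ It is undecidable whether a given machine with $H=\emptyset$ has a successful (that is, infinite) run \cite{Minsky67}.

\medskip\noindent
\underline{\sc CM inseparability:}\ \ No decidable set of machines contains every machine that has a finite successful run and omits every machine that has no successful run.

\medskip\noindent
The second fact is needed only in Section~\ref{gen}. It restates the recursive inseparability of the sets $\{e:f_e(e)=0\}$ and $\{e:f_e(e)=1\}$, where $f_e$ is the $e$th partial recursive function \cite{Rogers67}. Indeed, by \cite{Minsky67} we can construct from $e$ a deterministic machine that computes $f_e(e)$, accepts if the result is $0$, and moves to a non-accepting state without instructions on any other result.

\subsection{Representing runs by intervals}

Think of $R_0$ as running from left to right along rows, and of the $R_1^+$-classes as columns. Number the columns $0,1,2,\dots$ from the right. Suppose that the rightmost occurrences of the variables $\cp_i$ and $\cm_i$ in some row are in columns $a$ and $b$. Then this row contributes one unit to $c_i$ at the times $n$ with $a<n\le b$; see Fig.~\ref{f:run}.

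A point in column $n+1$ can tell whether its row contributes at time $n+1$ by using $\Dh$, and whether it contributes at time $n$ by using $\Dh^2$. So both the old and the new counter contents are visible in a single column, where $\Bv$ can say that they differ in just one row. The next state is marked in some row, and the leftmost point of that row then provides the next column.

\begin{figure}[ht]
\[
\begin{array}{r|c|c|c|c|c|}
\text{column }n & \cdots & 3 & 2 & 1 & 0\\ \hline
\text{row }2 & \cdots & & \st_{q_3} & & \\
\text{row }1 & \cdots & & & \st_{q_2},\ \cp_i & \\
\text{row }0 & \cdots & & \cm_i & & \st_{q_1},\ \cp_i\\ \hline
\text{rows contributing at time }n & \cdots & \{1\} & \{0,1\} & \{0\} & \emptyset
\end{array}
\]
\caption{A run whose first operations are $c_i^{++}$, $c_i^{++}$, $c_i^{--}$.}\label{f:run}
\end{figure}


\section{Undecidable logics above the commutator}\label{main}

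\begin{theorem}[{Hampson and Kurucz \cite[Thm.~4.1]{HK15}}]\label{t:main}
If a logic $L$ contains $\comm$ and has $\tup{\omega+1,>}\times\tup{\omega,\ne}$ among its frames, then $L$-satisfiability is undecidable.
\end{theorem}

The proof is a reduction of CM non-termination. Given a machine $M$, take variables $\st_q$ for $q\in Q$, and $\cp_i$, $\cm_i$ for $i<N$. Put
\[
\Old_i:=\Dh^2\cp_i\land\neg\Dh^2\cm_i,\qquad
\New_i:=\Dh\cp_i\land\neg\Dh\cm_i,\qquad
\Same_i:=\Old_i\leftrightarrow\New_i .
\]
For an operation $\iota$ on the counter $c_i$, put
\[
\Do_\iota:=\ \bigwedge_{j\ne i}\Bv^+\Same_j\ \land\
\begin{cases}
\Dv^+(\neg\Old_i\land\New_i\land\Bv\Same_i), & \text{if }\iota=c_i^{++},\\
\Dv^+(\Old_i\land\neg\New_i\land\Bv\Same_i), & \text{if }\iota=c_i^{--},\\
\Bv^+(\neg\Old_i\land\neg\New_i), & \text{if }\iota=c_i^{??}.
\end{cases}
\]
Let $\Step_q:=\top$ for $q\in H$. For $q\notin H$, let
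\[
\Step_q:=\bigvee_{\tup{\iota,q'}\in I_q}\bigl(\Do_\iota\land\Dv^+\Dh^{=1}\st_{q'}\bigr),
\]
where the empty disjunction is $\bot$. The formula $\varphi_M$ is the conjunction of
\begin{align}
\label{init} & \Dh\bigl(\Bv^+\Dh^{=1}\top\land\Step_{q_0}\bigr),\\
\label{next} & \Bv^+\bigwedge_{q\in Q}\bigl(\Dh\st_q\to\Dh(\Dh^{=2}\st_q\land\Step_q)\bigr).
\end{align}

We will use the linearity of $R_0$ only through the following property:
\begin{equation}\label{cotrans}
\text{if $xR_0u$, $xR_0v$ and $uR_0w$, then $uR_0v$ or $vR_0w$.}
\end{equation}
Weak orders have it, as both $u=v$ and $vR_0u$ give $vR_0w$. Call a 2-frame \emph{admissible} if $R_0$ is transitive and satisfies \eqref{cotrans}, $R_1$ is a pseudo-equivalence, and the two commute. Every frame for $\comm$ is thus admissible.

\begin{lemma}\label{l:sound}
If $\varphi_M$ is satisfiable in an admissible 2-frame, then $M$ has a successful run.
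\end{lemma}

To prove this, fix a model on an admissible 2-frame and a point $r\models\varphi_M$. Let
\[
V:=\{y: rR_1^+y\},\qquad U:=\{u: yR_0u\text{ for some }y\in V\}.
\]
The set $V$ is closed under $R_1$, and any two distinct points of $V$ are $R_1$-related. The \emph{rank} $\hr(x)\in\omega\cup\{\infty\}$ is the supremum of the lengths of the $R_0$-paths starting at $x$. By commutativity and the symmetry of $R_1$,
\begin{equation}\label{column}
\text{if $u\in U$ and $uR_1v$, then $v\in U$ and $\hr(v)=\hr(u)$.}
\end{equation}
For $y\in V$ and a variable $\pv$, let
\[
\ell(y,\pv):=\min\{\hr(v): yR_0v\text{ and }v\models\pv\}.
\]
We use the conventions $\min\emptyset=\infty$ and $\infty+k=\infty$.

\begin{claim}\label{c:rank}
Let $y\in V$, $yR_0u$ and $k\ge1$. If at least one of $\hr(u)$ and $\ell(y,\pv)$ is finite, then
\[
u\models\Dh^k\pv\quad\text{iff}\quad\hr(u)\ge\ell(y,\pv)+k.
\]
\end{claim}

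\begin{proof}
Write $\ell$ for $\ell(y,\pv)$. If a path of length $k$ leads from $u$ to some $v\models\pv$, then $yR_0v$ by transitivity, and so $\hr(u)\ge\hr(v)+k\ge\ell+k$.

Conversely, let $\hr(u)\ge\ell+k$. Then $\ell$ is finite, so there is $v\models\pv$ with $yR_0v$ and $\hr(v)=\ell$. Take a path of length $\ell+k$ from $u$, and let $u'$ be the point reached after $k-1$ steps. Then $yR_0u'$ and $\hr(u')>\hr(v)$. Hence some $R_0$-successor of $u'$ is not an $R_0$-successor of $v$. By \eqref{cotrans} we get $u'R_0v$, and so $u\models\Dh^k\pv$.
\end{proof}

The content of the counter $c_i$ at time $n$ is represented by the set
\[
X_i(n):=\{y\in V:\ \ell(y,\cp_i)<n\le\ell(y,\cm_i)\}.
\]
By Claim~\ref{c:rank}, whenever $y\in V$, $yR_0u$ and $\hr(u)=n+1$, we have
\begin{equation}\label{read}
u\models\Old_i\ \text{ iff }\ y\in X_i(n),\qquad\qquad
u\models\New_i\ \text{ iff }\ y\in X_i(n+1).
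\end{equation}

\begin{claim}\label{c:count}
Let $\iota$ be an operation on $c_i$, and suppose that $\Do_\iota$ holds at some $u\in U$ of rank $n+1$. Then $X_j(n+1)=X_j(n)$ for $j\ne i$, and
\begin{itemize}\itemsep=0pt
\item if $\iota=c_i^{++}$, then $X_i(n+1)$ is $X_i(n)$ with one new element added;
\item if $\iota=c_i^{--}$, then $X_i(n+1)$ is $X_i(n)$ with one of its elements removed;
\item if $\iota=c_i^{??}$, then $X_i(n+1)=X_i(n)=\emptyset$.
\end{itemize}
\end{claim}

\begin{proof}
Take $y\in V$ with $yR_0u$. For every other $z\in V$ we have $zR_1yR_0u$, so there is $v$ with $zR_0vR_1u$. This $v$ has rank $n+1$, and so \eqref{read} applies to $z$ and $v$. Therefore, if $u\models\Bv\Same_j$, then $X_j(n)$ and $X_j(n+1)$ agree outside $y$. If moreover $u\models\Same_j$, then they are equal. In the same way, $u\models\Bv^+(\neg\Old_i\land\neg\New_i)$ makes both $X_i(n)$ and $X_i(n+1)$ empty.

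Now let $\iota=c_i^{++}$. By \eqref{column}, there are $y'\in V$ and $u'$ of rank $n+1$ such that $y'R_0u'$ and $u'\models\neg\Old_i\land\New_i\land\Bv\Same_i$. Then $y'\in X_i(n+1)-X_i(n)$ by \eqref{read}. By the previous paragraph, applied to $y'$ and $u'$, the two sets agree outside $y'$. For $\iota=c_i^{--}$, exchange the roles of the two sets.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:sound}]
Let $c_i(n):=|X_i(n)|$. We choose states $q_n$ and points $u_n\in U$ inductively so that
\[
\tup{q_0,{\bf c}(0)},\dots,\tup{q_n,{\bf c}(n)}\text{ is a run},\qquad \hr(u_n)=n+1,\qquad u_n\models\Step_{q_n}.
\]
We stop if some $q_n$ is accepting. Whether or not this happens, the result is a successful run.

All the $X_i(0)$ are empty, and \eqref{init} provides $u_0$. Suppose we have $u_n$ and $q_n\notin H$. Then there is $\tup{\iota,q_{n+1}}\in I_{q_n}$ with
\[
u_n\models\Do_\iota\land\Dv^+\Dh^{=1}\st_{q_{n+1}}.
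\]
By Claim~\ref{c:count}, this instruction extends the run by $\tup{q_{n+1},{\bf c}(n+1)}$. By \eqref{column}, some $y\in V$ has an $R_0$-successor of rank $n+1$ satisfying $\Dh^{=1}\st_{q_{n+1}}$, and so $\ell(y,\st_{q_{n+1}})=n$ by Claim~\ref{c:rank}. In particular $y\models\Dh\st_{q_{n+1}}$. So \eqref{next} gives an $R_0$-successor $u_{n+1}$ of $y$ satisfying $\Dh^{=2}\st_{q_{n+1}}\land\Step_{q_{n+1}}$. By Claim~\ref{c:rank} again, $\hr(u_{n+1})=n+2$.
\end{proof}

For the converse, we describe the model of Fig.~\ref{f:run}.

\begin{lemma}\label{l:model}
Suppose that $M$ has a successful run of length $B$. Let $K:=B+1$ if $B$ is finite, and $K:=\omega$ otherwise. Then $\varphi_M$ is satisfiable in $\tup{K+1,>}\times\tup{D,\ne}$ whenever $|D|\ge B$.
\end{lemma}

\begin{proof}
Assume that $D$ contains all $n<B$. For $n+1<B$, let $\tup{\iota_n,q_{n+1}}\in I_{q_n}$ be the instruction applied to the configuration $\tup{q_n,{\bf c}(n)}$. Put $Y_i(0):=\emptyset$. Obtain $Y_i(n+1)$ from $Y_i(n)$ by adding $n$ if $\iota_n=c_i^{++}$, by removing the least element if $\iota_n=c_i^{--}$, and by no change otherwise. Then $|Y_i(n)|=c_i(n)$. For $n+1<B$, make
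\begin{itemize}\itemsep=0pt
\item $\st_{q_{n+1}}$ true at $\tup{n,n}$,
\item $\cp_i$ true at $\tup{n,y}$ if $y\in Y_i(n+1)-Y_i(n)$,
\item $\cm_i$ true at $\tup{n,y}$ if $y\in Y_i(n)-Y_i(n+1)$,
\end{itemize}
and make the variables false in all other cases.

Let $n+1<B$. No number enters $Y_i$ twice, so $\tup{n+1,y}$ satisfies $\Old_i$ iff $y\in Y_i(n)$, and satisfies $\New_i$ iff $y\in Y_i(n+1)$. Also, $\tup{n+1,n}\models\Dh^{=1}\st_{q_{n+1}}$. Hence $\tup{n+1,y}\models\Step_{q_n}$ for all $y\in D$. The same holds if $n+1=B$, because then $q_n\in H$.

It follows that $\tup{K,0}\models\varphi_M$. Indeed, $\tup{1,0}$ is a witness for \eqref{init}. If $\tup{K,y}\models\Dh\st_q$, then $y$ is a number with $y+1<B$ and $q=q_{y+1}$, so $\tup{y+2,y}$ is the witness required by \eqref{next}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $M$ be a machine with $H=\emptyset$. If $M$ has an infinite run, then by Lemma~\ref{l:model} $\varphi_M$ is satisfiable in $\tup{\omega+1,>}\times\tup{\omega,\ne}$, and so it is $L$-satisfiable. If $\varphi_M$ is $L$-satisfiable, then $M$ has an infinite run by \eqref{sahl} and Lemma~\ref{l:sound}.
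\end{proof}


\section{Arbitrary weak orders and decreasing 2-frames}\label{gen}

An \emph{$n$-chain} in a weak order $\tup{W,R}$ is a sequence $x_0,\dots,x_n$ such that $x_{k+1}Rx_k$ but not $x_kRx_{k+1}$, for all $k<n$. Its points may be reflexive, and there may be other points between them. Call a class of 2-frames \emph{unbounded} if, for every $n<\omega$, it contains a product $\F\times\tup{D,\ne}$ where $\F$ is a weak order with an $n$-chain and $|D|\ge n$.

\begin{theorem}\label{t:gen}\
\begin{enumerate}\itemsep=0pt
\item[{\rm (i)}] If a logic $L$ contains $\comm$ and its class of frames is unbounded, then $L$-satisfiability is undecidable.
\item[{\rm (ii)}] If $\CC$ is an unbounded class of decreasing 2-frames over weak orders, then $\CC$-satisfiability is undecidable.
\end{enumerate}
\end{theorem}

An \emph{$\tup{\omega+1,>}$-type chain} consists of distinct points $x_n$, $n\le\omega$, such that for $n\ne m$ we have $x_nRx_m$ iff $n>m$. It contains $n$-chains for all $n$, so (ii) gives:

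\begin{corollary}[{Hampson and Kurucz \cite[Thm.~4.16]{HK15}}]
Suppose that some member of a class of weak orders contains an $\tup{\omega+1,>}$-type chain. Then satisfiability in the decreasing 2-frames over the members of this class is undecidable.
\end{corollary}

The next consequence of (ii) applies, for example, to $\tup{\omega,<}$, $\tup{\mathbb Q,<}$, $\tup{\mathbb R,<}$, the class of all finite linear orders, and the class of all linear orders.

\begin{corollary}
Over any class of linear orders whose sizes have no finite bound, \logic-satisfiability is undecidable both in constant and in decreasing domain models. This remains so if the domains are required to be finite.
\end{corollary}

We prove Theorem~\ref{t:gen} by applying the tick trick to $\varphi_M$. Take a fresh variable ${\sf Tick}$, and put
\[
\T:=\Dv^+{\sf Tick},\qquad
\blacklozenge_0\psi:=\bigl(\T\land\Dh(\neg\T\land\Dh^+\psi)\bigr)\lor\bigl(\neg\T\land\Dh(\T\land\Dh^+\psi)\bigr).
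\]
Let $\varphi_M^\bullet$ be $\varphi_M$ with $\blacklozenge_0$ in place of $\Dh$. Given a weak order $R$ whose points are coloured with two colours, define
\[
xR^\bullet y\quad\text{iff}\quad xRzR^+y\text{ for some $z$ whose colour differs from that of $x$.}
\]
If $R_0$ is a weak order and points are coloured by the truth value of $\T$, then $\blacklozenge_0$ is the diamond of $R_0^\bullet$.

\begin{claim}\label{c:tick}
$R^\bullet$ is transitive and satisfies \eqref{cotrans}.
\end{claim}

\begin{proof}
Transitivity holds because $R^\bullet\subseteq R$, and $xR^\bullet yRy'$ implies $xR^\bullet y'$. Now let $xR^\bullet u$, $xR^\bullet v$ and $uRzR^+w$, where $u$ and $z$ have different colours. All of $u$, $v$, $z$ are $R$-successors of $x$. If $v$ has the colour of $z$, then either $uRv$, giving $uR^\bullet v$, or $vRu$, giving $vR^\bullet w$. If $v$ has the colour of $u$, then either $zRv$, giving $uR^\bullet v$, or $vRz$, giving $vR^\bullet w$.
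\end{proof}

\begin{lemma}\label{l:soundtick}
If $\varphi_M^\bullet$ is satisfiable in a frame for $\comm$, or in a decreasing 2-frame over a weak order, then $M$ has a successful run.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:sound}, it is enough to satisfy $\varphi_M$ in an admissible 2-frame. Let $\M$ be the given model of $\varphi_M^\bullet$. In both cases $R_0$ is a weak order and $R_1$ is a pseudo-equivalence. Colour the points by the truth value of $\T$, so that $R_1$-related points get the same colour. Replacing $R_0$ by $R_0^\bullet$ gives a model $\M^\bullet$ in which $\varphi_M$ is satisfied.

Suppose first that $\M$ is based on a frame for $\comm$. As $R_1$ preserves colours, it commutes with the relation $E$ consisting of those pairs in $R_0$ whose colours differ. It also commutes with $R_0^+$, and hence with $R_0^\bullet$, which is $E$ followed by $R_0^+$. So the frame of $\M^\bullet$ is admissible by Claim~\ref{c:tick}.

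Suppose next that $\M$ is based on a decreasing 2-frame over $\tup{W,R}$ with domains $D_t$. The colour of $\tup{t,y}$ depends only on $t$, which gives a colouring of $W$. As $zR^+s$ implies $D_z\supseteq D_s$, the frame of $\M^\bullet$ is the decreasing 2-frame over $\tup{W,R^\bullet}$ with the same domains. Enlarge it to the product $\tup{W,R^\bullet}\times\tup{\bigcup_tD_t,\ne}$, which is admissible by Claim~\ref{c:tick}. Make all variables false at the added points, and call the resulting model $\N$. Say that a formula \emph{persists} if it holds in $\N$ wherever it holds in $\M^\bullet$. We check that $\varphi_M$ persists.
\begin{itemize}
\item All horizontal successors of an added point are added points. So, for a variable $\pv$ and $k\ge1$, the formula $\Dh^k\pv$ is false at the added points and keeps its truth value at the others. Hence Boolean combinations of such formulas persist.
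\item The formula $\Bv^+\Dh^{=1}\top$ persists. Indeed, let it hold at $\tup{t,y}$ in $\M^\bullet$. Then $t$ has an $R^\bullet$-successor. There is no path $tR^\bullet sR^\bullet s'$, since any $z\in D_{s'}$ would make $\Dh^2\top$ true at $\tup{t,z}$ in $\M^\bullet$.
\item Persistence is preserved by $\land$, $\lor$, $\Dh$ and $\Dv$. It is also preserved by $\Bv$, when this is applied to a formula true at all added points.
\end{itemize}
The remaining boxes in $\varphi_M$ are applied to $\Same_i$, to $\neg\Old_i\land\neg\New_i$, and to the conjunction of implications in \eqref{next}. By the first item, all these formulas hold at the added points. So $\varphi_M$ persists.
\end{proof}

\begin{lemma}\label{l:modeltick}
Suppose that $M$ has a successful run of finite length $B$, that $\F$ is a weak order with a $(B+1)$-chain, and that $|D|\ge B$. Then $\varphi_M^\bullet$ is satisfiable in $\F\times\tup{D,\ne}$.
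\end{lemma}

\begin{proof}
Let $K:=B+1$, and let $x_0,\dots,x_K$ be a $K$-chain in $\F=\tup{W,R}$. Passing to a generated subframe, we may assume that $x_KR^+t$ for all $t\in W$. Then any two points are $R^+$-comparable. Put
\[
h(t):=\min\{k: x_kR^+t\},
\]
and colour $t$ by the parity of $h(t)$. Note that $h(x_k)=k$, and that $tRs$ implies $h(t)\ge h(s)$. We claim that
\[
tR^\bullet s\quad\text{iff}\quad h(t)>h(s).
\]
If $tRzR^+s$ and the colours of $t$ and $z$ differ, then $h(t)>h(z)\ge h(s)$. Conversely, let $h(t)>h(s)$, and take $z:=x_{h(t)-1}$. Then $zR^+t$ fails, so $tRz$. Moreover, $zR^+x_{h(s)}R^+s$, and the colours of $t$ and $z$ differ.

Thus $\tup{t,y}\mapsto\tup{h(t),y}$ is a p-morphism from $\tup{W,R^\bullet}\times\tup{D,\ne}$ onto $\tup{K+1,>}\times\tup{D,\ne}$. Pull back the valuation of Lemma~\ref{l:model} along it, and make ${\sf Tick}$ true at $\tup{t,y}$ iff $h(t)$ is odd. With this valuation, $\varphi_M^\bullet$ is satisfied in $\F\times\tup{D,\ne}$.
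\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gen}]
Consider the set of machines $M$ for which $\varphi_M^\bullet$ is $L$-satisfiable in case (i), or $\CC$-satisfiable in case (ii). By unboundedness and Lemma~\ref{l:modeltick}, it contains every machine with a finite successful run. By Lemma~\ref{l:soundtick}, together with \eqref{sahl} in case (i), it omits every machine with no successful run. So it is undecidable by CM inseparability.
\end{proof}


\section{Open problems}\label{open}

The proof shows where each assumption on the frames is used. Two questions from \cite{HK15} about weakening them are beyond its reach.
\begin{enumerate}
\item Is $[\mathbf{K4},\Diff]$ decidable? We used \eqref{cotrans} only once, in Claim~\ref{c:rank}. Without it, two successors of the same point can have the same finite rank and still disagree about the counters.
\item What happens if we assume only that $xR_0yR_1z$ implies $\exists u\,(xR_1uR_0z)$? We used the converse implication in \eqref{column} and in Claim~\ref{c:count}. For decreasing 2-frames it could be restored by adding points, but we do not see how to do so in general.
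\end{enumerate}


\end{document}
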